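\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cmll,mathpartir}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{property}[definition]{Property}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\renewcommand{\paragraph}[1]{\bigskip\noindent\textbf{#1}\;}

\newcommand{\CG}{\mathbf{CG}}
\newcommand{\Th}{\mathfrak{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\mathrel{\#}}
\newcommand{\eps}{\varepsilon}

\title{The Structure of Concurrent Causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Concurrent games interpret proofs and programs as event structures, which record
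the causal dependencies and the conflicts between moves. We show that the
category of finite concurrent games with binary conflict has a finite
presentation, up to the splitting of idempotents. Every game is a retract of a
bundle of wires, every strategy is described by a circuit made of seven kinds of
gates, and finitely many relations identify two circuits exactly when their
strategies are isomorphic. One more relation axiomatizes equality of pomsets. A
second one axiomatizes may-testing equivalence, and any further relation
collapses the category. We then show that the strategies definable in
first-order multiplicative linear logic with MIX form the free isomix
$*$-autonomous category on a qualitative bialgebra. This answers a question of
Mimram, who presented the case of totally ordered games, and it reformulates the
Danos--Regnier criterion in terms of local generators.
\end{abstract}

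A game model is usually defined from the outside. One starts with a large class
of interactive behaviors and imposes conditions until the remaining ones compose
and resemble programs. Mimram~\cite{Mim11} proposed to describe such models from
the inside, by generators and relations. He did so for the dependencies between
first-order quantifiers, and found that they are governed by a bialgebra and its
dual. His games are finite \emph{total} orders: they have no parallel moves and
no choices, and the logic they interpret has no connectives. He observed that
his strategies cease to compose on more general orders, and that additive
connectives would call for event structures. The first problem he left open is
to find a presentation in the presence of connectives, in particular for
first-order multiplicative linear logic with the MIX rule.

Games on arbitrary event structures were introduced in the same year by Rideau
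and Winskel~\cite{RW11,CCRW17}, building on the asynchronous games of Melliès
and Mimram~\cite{MM07}. These \emph{concurrent games} have become the standard
causal model of interaction. They underlie models of higher-order concurrent
programs~\cite{CC16,CCW19}, of session types~\cite{CY19} and of classical
first-order proofs~\cite{ACHW18}. Their composition is a global construction, in
which one enumerates the deadlock-free synchronizations of two strategies and
hides the internal events. We show that, on finite games, it is entirely
described by a short list of local equations.

\paragraph{Strategies as circuits.}
Think of a move as a signal which travels along a wire at most once. A signal can
be copied or discarded. The \emph{join} $xy$ waits for two signals, and its unit
$1$ fires at once. These four gates form Mimram's bialgebra. We add three
others. The \emph{merge} $x+y$ forwards one of its two inputs, its unit $0$ never
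fires, and a \emph{coin} fires at most one of its two outputs $c$ and $\bar c$.
Wires may form loops.

A merge makes a decision, so that copying its result differs from merging twice.
The main relation says that the difference is exactly one coin:
\[
  \text{two copies of }x+y\quad=\quad(cx+\bar cy,\ cx+\bar cy).
\]
The rules of a game are also a circuit. For instance, the game of booleans has a
question $q$ followed by two incompatible answers $t$ and $f$, and its rules are
enforced by
\[
  (q,t,f)\quad\longmapsto\quad(q,\ cqt,\ \bar cqf).
\]
Once the wire $q$ is directed against the other two, this circuit is idempotent,
and the game is its image. Our main result, Theorem~\ref{thm:main}, makes the
following dictionary exact.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
category&game semantics&algebra\\
\hline
object&event structure&idempotent circuit\\
morphism&strategy&circuit\\
composition&interaction and hiding&wiring\\
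equality&isomorphism&finitely many relations\\
\hline
\end{tabular}
\end{center}
Coarser semantics are obtained by adding relations. One equation forgets the
moment at which choices are made, and a second one replaces parallelism by
interleaving. Together they axiomatize observational equivalence
(Theorem~\ref{thm:obs}).

\paragraph{Quantifiers and connectives.}
Circuits may deadlock, whereas proofs do not. To generate only the strategies of
proofs, one has to distinguish $\otimes$ from $\parr$. We write the quantifiers
as $\exists A=P\otimes A$ and $\forall A=O\parr A$, where $P$ is the type of a
wire and $O$ is its dual. It turns out that no relation between quantifiers and
connectives needs to be postulated: the laws of the connectives and the bialgebra
laws on $P$ are already complete (Theorem~\ref{thm:mll}). Mimram's category is
the full subcategory on the formulas without connectives.

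\paragraph{Earlier presentations.}
We follow the method of canonical forms of Burroni and
Lafont~\cite{Bur93,Laf03}, as does~\cite{Mim11}. Complete diagrammatic theories
are known for finite posets~\cite{Mim15}, for synchronous stateless
connectors~\cite{BLM06} and for finite automata~\cite{PZ22}. Melliès described
innocent sequential strategies as a free dialogue category~\cite{Mel12}.
Concurrent strategies have been represented by processes~\cite{CY19} and by
Petri nets~\cite{CC23}, but we know of no earlier complete axiomatization of
their equality. Our gates are single-use versions of classical components of
asynchronous hardware~\cite{Kel74}, whose diagrammatic laws were studied by
Ghica~\cite{Ghi13}. The description of asynchronous behaviors as those invariant
under composition with a buffer appears in~\cite{Sel97,RW11}.

Sections~\ref{sec:pres} and~\ref{sec:alg} introduce circuits and their
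relations. Section~\ref{sec:graphs} presents a category of graphs which extends
the category of relations. This presentation is extended to concurrent games in
Section~\ref{sec:games}, and Section~\ref{sec:mll} treats first-order proofs.

\section{Presentations of compact categories}
\label{sec:pres}

\paragraph{Theories.}
A \emph{theory} consists of atomic types, of generators between words of atomic
types, and of relations between parallel morphisms of the free symmetric strict
monoidal category on these generators. We write $\equiv$ for the congruence,
with respect to composition and tensor, that the relations generate. The theory
\emph{presents} any symmetric monoidal category equivalent to the quotient. A
finite theory also gives a finite monoidal presentation in the sense
of~\cite{Mim11}: one adds a crossing for each pair of atomic types, with the
involution and Yang--Baxter relations and naturality for each generator.

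\paragraph{Circuits.}
Our theories have two atomic types $P$ and $O$, made dual by generators
$I\to O\otimes P$ and $P\otimes O\to I$ satisfying the two zigzag relations. The
other generators, called \emph{gates}, have types $P^n\to P^m$, which we
abbreviate to $n\to m$. A morphism is called a \emph{circuit}. It is
\emph{loop-free} when it is built from gates and symmetries on copies of $P$
only. Given $f:n+1\to m+1$, the duality allows us to connect the last output to
the last input, which gives the \emph{feedback} $\Tr f:n\to m$. We use the
following standard facts~\cite{KL80,JSV96}.

\begin{property}
\label{prop:compact}
Let $A$ and $B$ be words in $P$ and $O$. Bending wires gives a bijection between
the morphisms $A\to B$ and the morphisms $n\to m$, where $n$ counts the $P$ in
$A$ and the $O$ in $B$, and $m$ counts the other letters. Symmetric monoidal
functors respect this bijection. Every circuit $n\to m$ is equivalent to an
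iterated feedback of a loop-free circuit.
\end{property}

\paragraph{Retracts.}
An object $A$ is a \emph{retract} of $X$ when there are $s:A\to X$ and $r:X\to A$
with $r\circ s=\id$. One then says that $A$ \emph{splits} the idempotent
$s\circ r$. The \emph{idempotent completion} of a category has its idempotents as
objects, and the morphisms $e\to e'$ are the $f$ such that $f=e'\circ f\circ e$.
Event structures are not tensor products of finitely many basic ones, and we
will obtain them in this way.

\section{Algebraic structures}
\label{sec:alg}

\paragraph{Bialgebras.}
A \emph{qualitative bialgebra} is an object $P$ with a commutative monoid
structure $(\mu,\eta)$ and a cocommutative comonoid structure $(\delta,\eps)$,
such that $\mu$ and $\eta$ are morphisms of comonoids and $\mu\circ\delta=\id$.
We write $\mu_k:k\to1$ and $\delta_k:1\to k$ for the iterated operations, so that
$\mu_0=\eta$ and $\delta_0=\eps$. The following presentations are
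classical~\cite{Laf03,Mim11}.

\begin{property}
\label{prop:rel}
The theory of qualitative bialgebras presents the category of finite sets and
relations. The theory of commutative monoids presents the category of finite
sets and functions. In both cases the tensor is disjoint union.
\end{property}

\paragraph{Expressions.}
Our seven gates are
\[
\begin{array}{c}
\delta:1\to2\qquad\eps:1\to0\qquad\mu:2\to1\qquad\eta:0\to1\\[1ex]
\nu:2\to1\qquad\zeta:0\to1\qquad\chi:0\to2.
\end{array}
\]
We describe a loop-free circuit by listing its outputs. We write $xy$, $1$, $x+y$
and $0$ for $\mu$, $\eta$, $\nu$ and $\zeta$. The letters $x,y,z,u$ stand for
inputs, and $(c,\bar c)$, $(d,\bar d)$ for the outputs of distinct gates $\chi$,
called coins. A variable which occurs $k\geq0$ times is passed through
$\delta_k$. Each occurrence of an operation is a separate gate. In particular,
$(x+y,x+y)$ contains two merges and does not denote $\delta\circ\nu$.

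\begin{definition}
\label{def:theory}
The \emph{theory of arbitration} $\Th$ has the dual types $P$ and $O$, the seven
gates above, and the following relations. The gates $(\mu,\eta,\delta,\eps)$ form
a qualitative bialgebra, the gates $(\nu,\zeta)$ form a commutative monoid, and
\begin{gather}
\eps\circ\nu=\eps\otimes\eps\qquad
\eps\circ\zeta=\id_I\qquad
\delta\circ\zeta=\zeta\otimes\zeta
\label{eq:erase}\\
x(y+z)=xy+xz\qquad x0=0
\label{eq:dist}\\
(c,\bar c)=(\bar c,c)\qquad(c)=(1)\qquad(c\bar c)=(0)
\label{eq:coin}\\
(c,\ c,\ \bar c)=(c,\ d,\ \bar c\bar d)
\label{eq:split}\\
\delta\circ\nu=(cx+\bar cy,\ cx+\bar cy)
\label{eq:share}\\
\Tr\bigl((x,y,u)\mapsto(u,\ ux+y)\bigr)=\bigl((x,y)\mapsto(y)\bigr).
\label{eq:loop}
\end{gather}
\end{definition}

\noindent
Relation~\eqref{eq:split} says that a conflict with two events amounts to two
conflicts. Relation~\eqref{eq:loop} says that a signal cannot be its own cause.

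\section{Presenting the category of conflict graphs}
\label{sec:graphs}

\paragraph{Conflict graphs.}
A relation tells which inputs each output waits for. We now allow an output to
be produced in several ways, some of which exclude each other.

\begin{definition}
A \emph{conflict graph} $\sigma:n\to m$ is a finite set $E$ of \emph{events} with
a symmetric irreflexive relation $\cf$, called \emph{conflict}. Each event $e$
has a \emph{label} $\ell(e)\in m$ and a set $D(e)\subseteq n$ of
\emph{dependencies}. Distinct events with the same label must be in conflict.
Conflict graphs are considered up to isomorphism.
\end{definition}

The tensor is disjoint union. Composition and feedback are as follows.
\begin{itemize}
\item An event of $\tau\circ\sigma$ consists of an event $f$ of $\tau$ and a
  conflict-free set $X$ of events of $\sigma$ with $\ell(X)=D(f)$. Its label is
  $\ell(f)$ and its dependencies are those of the elements of $X$.
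\item Write $*$ for the last input and the last output of $\sigma$. An event of
  $\Tr\sigma$ consists of an event $e$ with $\ell(e)\neq*$ and, if $*\in D(e)$,
  of an event $e_0$ not in conflict with $e$ such that $\ell(e_0)=*$ and
  $*\notin D(e_0)$. Its label is $\ell(e)$ and its dependencies are those of its
  constituents, except $*$.
\end{itemize}
In both cases, two new events are in conflict when a constituent of the first is
in conflict with a constituent of the second. Lemma~\ref{lem:flat}, which does
not depend on this section, identifies these operations with those of a compact
category. Circuits can therefore be interpreted as soon as gates are.

The gates $\eps$ and $\zeta$ have no event. The gates $\delta$, $\mu$ and $\eta$
have one event for each output, depending on all inputs, and no conflict. The
gate $\nu$ has two conflicting events, depending on one input each. The gate
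$\chi$ has two conflicting events, one for each output.

\paragraph{Precanonical forms.}
Fix inputs and finitely many coins. A \emph{monomial} is a set of inputs and coin
outputs, written as a product. A \emph{polynomial} is a finite sum of monomials,
in which repetitions count. A \emph{precanonical form} is a tuple of polynomials.
It denotes a circuit with three layers: the coins, then a relation which computes
the monomials using the bialgebra, then a function which adds them up using
$(\nu,\zeta)$. By Property~\ref{prop:rel}, this circuit is well defined modulo
$\equiv$.

\begin{lemma}
\label{lem:sound}
The events of a precanonical form are its occurrences of monomials which do not
contain both outputs of a coin. Such an event is labeled by its polynomial and
depends on the inputs that it contains. Two events are in conflict when they
belong to the same polynomial or contain opposite outputs of a coin. Moreover,
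conflict graphs satisfy the relations of~$\Th$.
\end{lemma}
\begin{proof}
Conflict-free graphs with one event for each output compose like relations, which
gives the bialgebra laws. Any circuit $k\to1$ made of $\nu$ and $\zeta$ has $k$
pairwise conflicting events, one for each input, which gives the monoid laws.
Composing the three layers yields the announced description.

In~\eqref{eq:erase} and in $x0=0$, neither side has an event. Both sides of
$x(y+z)=xy+xz$ have two conflicting events, with dependencies $\{x,y\}$ and
$\{x,z\}$. The sides of~\eqref{eq:coin} and~\eqref{eq:split} are precanonical,
and agree by the description just obtained. Both sides of~\eqref{eq:share} have
an event for each pair of an output and an input, two events being in conflict
when their inputs differ. In~\eqref{eq:loop}, the only possible $e_0$ is the
monomial $y$, so that the feedback has one event, which depends on $y$.
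\end{proof}

\begin{lemma}
\label{lem:precan}
Every circuit $n\to m$ is equivalent to a precanonical form.
\end{lemma}
\begin{proof}
Identities are precanonical, and precanonical forms are closed under permutation
of outputs. We show that a precanonical form followed by a gate is equivalent to
a precanonical form \emph{in which the other outputs keep their polynomials}. We
freely regard an output $p+q$ as the result of applying $\nu$ to two outputs $p$
and $q$.
\begin{enumerate}
\item The gates $\eta$, $\zeta$ and $\chi$ add the outputs $1$, $0$ and
  $(c,\bar c)$, for a fresh coin. The gate $\nu$ adds two polynomials.
\item By~\eqref{eq:erase}, applying $\eps$ to a polynomial discards each of its
  monomials. This is absorbed by the relational layer.
\item Suppose that $\mu$ is applied to a monomial $v$ and a polynomial
  $\sum v_i$. By~\eqref{eq:dist} the result is $\sum vv_i$. The copies of $v$ and
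  the products are absorbed by the relational layer.
\item Suppose that $\delta$ is applied to a polynomial with $k$ monomials. We use
  induction on $k$. The case $k=0$ is in~\eqref{eq:erase}, and the case $k=1$ is
  absorbed by the relational layer. Otherwise, write the polynomial as $v+q$ with
  $v$ a monomial. By~\eqref{eq:share}, we may instead create a coin, copy each of
  $c$, $\bar c$, $v$ and $q$, and form $cv+\bar cq$ from each set of copies. The
  copy of $q$ is handled by induction, the products by case~3, and the sums by
  case~1.
\item Suppose that $\mu$ is applied to $v_1+\dots+v_k$ and $q$.
  By~\eqref{eq:dist}, we may instead apply $\delta_k$ to $q$, multiply the
  $i$-th copy by $v_i$, and add the results. These steps are covered by the
  previous cases.
\end{enumerate}
This proves the lemma for loop-free circuits.

By Property~\ref{prop:compact}, it remains to show that the feedback of a
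precanonical form $(p_1,\dots,p_m,p)$ is equivalent to a loop-free circuit. Let
$u$ be its last input, and let $\vec z$ list the other inputs and the coin
outputs. By~\eqref{eq:dist} we can write $p$ as $uq+r$, where $q$ and $r$ are
polynomials in $\vec z$. The circuit then factors into three stages. The first
creates the coins and computes $(\vec z,q,r)$, without using $u$. The second
applies $(x,y,u)\mapsto(u,ux+y)$ to $(q,r,u)$. The third computes
$p_1,\dots,p_m$ from $\vec z$ and the first output of the second stage. The
feedback surrounds the second stage only, and~\eqref{eq:loop} removes it.
\end{proof}

\paragraph{Canonical forms.}
The \emph{canonical form} $N(\sigma)$ of a conflict graph has one coin for each
conflicting pair $\{e,e'\}$, whose outputs we call $c_{ee'}$ and $c_{e'e}$. Its
$j$-th output is
\[
  \sum_{\ell(e)=j}\ \ \prod_{i\in D(e)}x_i\ \prod_{e'\cf e}c_{ee'}.
\]
Since coins are symmetric, $N(\sigma)$ only depends, modulo $\equiv$, on the
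isomorphism class of $\sigma$. Its interpretation is $\sigma$ by
Lemma~\ref{lem:sound}.

\begin{lemma}
\label{lem:can}
Every precanonical form is equivalent to a canonical form.
\end{lemma}
\begin{proof}
We first show that a coin whose outputs are used $a$ and $b$ times can be
replaced by $ab$ coins $c_{ij}$:
\begin{equation}
\label{eq:biclique}
(\delta_a\otimes\delta_b)\circ\chi\ \equiv\
\Bigl(\bigl(\textstyle\prod_{j\leq b}c_{ij}\bigr)_{i\leq a},\
\bigl(\textstyle\prod_{i\leq a}\bar c_{ij}\bigr)_{j\leq b}\Bigr).
\end{equation}
For $b=1$, the right-hand side is $(c_1,\dots,c_a,\bar c_1\cdots\bar c_a)$. The
case $a=0$ follows from~\eqref{eq:coin}, the case $a=1$ is trivial,
and~\eqref{eq:split} takes us from $a$ to $a+1$. For general $b$, apply
$\delta_b$ to the last output. By the bialgebra laws, this amounts to applying
$\delta_b$ to each $\bar c_i$ before multiplying. The case already proved,
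applied to each coin with its outputs exchanged, gives~\eqref{eq:biclique}.

Apply~\eqref{eq:biclique} to every coin of a precanonical form. Each coin output
now occurs in exactly one monomial. A monomial containing both outputs of a coin
is equivalent to $0$ by~\eqref{eq:coin} and~\eqref{eq:dist}, and we remove it from
its sum. The coins which thereby have an unused output disappear
by~\eqref{eq:biclique}. Every remaining coin links two distinct occurrences of
monomials.

Discarding one output in~\eqref{eq:share} gives $x+y\equiv cx+\bar cy$. We use
this to add a coin between any two monomials of the same polynomial. Finally,
joining the first two outputs in~\eqref{eq:split} gives
$(c,\bar c)\equiv(cd,\bar c\bar d)$, so that several coins linking the same two
monomials can be replaced by one. The result is the canonical form of the graph
whose events are the monomials and whose edges are the coins.
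\end{proof}

\begin{theorem}
\label{thm:graphs}
The interpretation is a bijection between the circuits $n\to m$ modulo $\Th$ and
the conflict graphs $n\to m$.
\end{theorem}
\begin{proof}
It is well defined by Lemma~\ref{lem:sound}, and it sends $N(\sigma)$ to
$\sigma$. Every circuit is equivalent to some $N(\sigma)$ by
Lemmas~\ref{lem:precan} and~\ref{lem:can}.
\end{proof}

\begin{remark}
\label{rem:arity}
It is essential that conflict be binary, or at least of bounded arity. Suppose
that we replace $\cf$ by an arbitrary downward closed family of consistent sets,
as in~\cite{RW11}. A set of events of a composite or of a feedback is then
consistent exactly when its constituents are. Hence, for $r\geq2$, all the
operations preserve the property that minimal inconsistent sets have at most $r$
elements. The structure with $r+1$ outputs, any $r$ of which may fire, lacks this
property. The resulting category is therefore not finitely generated.
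\end{remark}

\section{A presentation of concurrent games}
\label{sec:games}

\paragraph{Games and strategies.}
We recall the model of~\cite{RW11,CCRW17}, with binary conflict as
in~\cite{CCW19}. An \emph{event structure} is here a finite poset with a
symmetric irreflexive relation $\cf$ which is \emph{hereditary}:
$a\cf b\leq b'$ implies $a\cf b'$. A \emph{configuration} is a downward closed,
conflict-free subset. We write $a\lessdot b$ when $b$ covers $a$. A \emph{game} is
an event structure whose elements, called \emph{moves}, are each positive or
negative. The game $A^\perp$ is $A$ with the polarities exchanged, and
$A\otimes B$ is the disjoint union. We write $I$ for the empty game, and $P$ and
$O$ for the games with a single move, respectively positive and negative.

\begin{definition}
A \emph{strategy} on $A$ is an event structure $S$ with a function
$\sigma:S\to A$ which sends configurations to configurations, is injective on
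each configuration, and satisfies:
\begin{enumerate}
\item \emph{receptivity}: if $x$ is a configuration and $a\notin\sigma x$ is a
  negative move such that $\sigma x\cup\{a\}$ is a configuration, there is a
  unique $s$ with $\sigma s=a$ such that $x\cup\{s\}$ is a configuration;
\item \emph{courtesy}: if $s\lessdot s'$, and $\sigma s$ is positive or
  $\sigma s'$ is negative, then $\sigma s\lessdot\sigma s'$.
\end{enumerate}
A strategy from $A$ to $B$ is a strategy on $A^\perp\otimes B$. Strategies are
considered up to isomorphism over the game.
\end{definition}

A configuration $x$ of $S$ induces a partial order on the set of moves
$\sigma x$, which we call a \emph{pomset} of $\sigma$. An \emph{interaction} of
$\sigma:A\to B$ and $\tau:B\to C$ is a pair of configurations which have the same
moves in $B$ and whose two pomsets generate a partial order on the moves played.
It is \emph{prime} when this order has a greatest move. The events of
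$\tau\circ\sigma$ are the prime interactions whose greatest move lies in $A$ or
$C$. They are sent to this move and ordered by inclusion, and two of them are in
conflict when no interaction contains both.

The \emph{copycat} strategy $A\to A$ has the moves of $A^\perp\otimes A$ as
events. Its order is generated by that of the game and by a \emph{link} from the
negative copy of each move to its positive copy. Its conflict is the hereditary
closure of that of the game.

\begin{property}[\cite{CCRW17,CCW19}]
\label{prop:cg}
Games and strategies form a compact closed category $\CG$, with tensor $\otimes$
and duals $A^\perp$. Identities, symmetries and duality morphisms are copycat
strategies, and bending a wire leaves the underlying strategy unchanged. The
pomsets of $\tau\circ\sigma$ are the restrictions to $A$ and $C$ of the orders of
the interactions.
\end{property}

\paragraph{Flat games.}
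A game is \emph{flat} when its order is discrete and its conflict is empty. Up to
isomorphism, flat games are the words in $P$ and $O$.

\begin{lemma}
\label{lem:flat}
The strategies $P^n\to P^m$ are the conflict graphs $n\to m$. Their tensor,
composition and feedback are those of Section~\ref{sec:graphs}.
\end{lemma}
\begin{proof}
By courtesy, negative events are minimal and positive events are maximal. By
receptivity, there is exactly one event over each negative move and it is in
conflict with nothing. A strategy is thus given by its positive events, their
moves, the inputs below them and their conflicts. Injectivity on configurations
is the condition on labels. Conversely, these data always define a strategy.

In a composite, a prime interaction whose greatest move is an output consists of
an event $f$ of $\tau$, of compatible events of $\sigma$ which play the moves in
$D(f)$, and of the inputs below these. No cycle can occur. Two such interactions
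are therefore contained in a common one unless their constituents are in conflict.

The feedback is the composite of $\sigma$, seen as a strategy
$P^n\to P^m\otimes P\otimes O$, with the copycat which forwards the output $*$ to
the input $*$. An interaction which contains the input $*$ must contain an event
$e_0$ labeled $*$, and this event is unique. The interaction is acyclic exactly
when $*\notin D(e_0)$. This gives the announced events and conflicts.
\end{proof}

\paragraph{Games as idempotents.}
Let $X$ and $Y$ be games with the same moves and polarities. Suppose that the
order and the conflict of one of them are included in those of the other, which
we call $A$. Define $\iota_{X,Y}:X\to Y$ on $X^\perp\otimes Y$ by the same recipe
as copycat.

\begin{lemma}
\label{lem:retract}
This defines a strategy. The composite $\iota_{Y,X}\circ\iota_{X,Y}$ is obtained
from the copycat on $X$ by
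\begin{itemize}
\item putting the negative copy of $b$ below the positive copy of $a$ when
  $b\leq_Ya$,
\item putting the positive copies of $a$ and $b$ in conflict when $a\cf_Yb$,
\end{itemize}
and closing under transitivity and heredity. It is the identity when $X=A$.
\end{lemma}
\begin{proof}
Each generating edge of the order projects to an inequality of $A$. A cycle would
therefore stay within the two copies of a single move, which are linked in one
direction only. Similarly, everything below a copy of $a$ projects below $a$, so
that no event is in conflict with itself. The configurations are those of the
game which contain the source of a link whenever they contain its target. Since
links go from negative to positive moves, receptivity and courtesy follow.

The composite involves three copies $X$, $Y$, $X$ of the moves. The three copies
of a move are linked in a chain, from the negative outer copy to the positive
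one. The generated order is acyclic for the same reason as before, and the prime
interactions are its principal downward closed sets. A path which crosses the
middle copy enters it from the negative copy of some $b$ and leaves it for the
positive copy of some $a\geq_Yb$. This gives the order. A middle move $b$ lies
below an outer event exactly when the positive copy of some $a\geq_Yb$ lies below
or at this event. Since $\cf_Y$ is hereditary, this gives the conflict.

In the copycat on $X$, the negative copy of a move is below the positive one.
When $X=A$, the added inequalities and conflicts are therefore already present.
\end{proof}

Write $|A|$ for the flat game with the same moves as $A$. By the lemma, $A$ is a
retract of $|A|$, through $s_A=\iota_{A,|A|}$ and $r_A=\iota_{|A|,A}$. After
bending wires, the idempotent $s_A\circ r_A$ has one input and one output for each
move. It is the conflict graph whose events are the moves of $A$, with
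\[
  \ell(a)=a,\qquad D(a)=\{b\mid b\leq a\},
\]
and with the conflict of $A$. We write $e_A:|A|\to|A|$ for the circuit given by
its canonical form. We can now state our main result.

\begin{theorem}
\label{thm:main}
The finite theory $\Th$ presents the full subcategory of $\CG$ on flat games. The
category $\CG$ is equivalent, as a symmetric monoidal category, to the full
subcategory of the idempotent completion of circuits modulo $\Th$ whose objects
are the $e_A$. In particular, the strategies $A\to B$ are in bijection with the
classes of circuits $f:|A|\to|B|$ such that $f\equiv e_B\circ f\circ e_A$.
\end{theorem}
\begin{proof}
The first claim follows from Theorem~\ref{thm:graphs}, Lemma~\ref{lem:flat} and
Property~\ref{prop:compact}. Send $\sigma:A\to B$ to
$\sigma^\flat=s_B\circ\sigma\circ r_A$. Since $r_A\circ s_A=\id$, this preserves
composition and sends $\id_A$ to $e_A$. It is a bijection onto the announced
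morphisms, with inverse $f\mapsto r_B\circ f\circ s_A$. It respects the tensor and
the symmetry, because $s_{A\otimes B}=s_A\otimes s_B$ and
$r_{A\otimes B}=r_A\otimes r_B$.
\end{proof}

\noindent
Consequently, a model of $\Th$ in a symmetric monoidal category where idempotents
split extends to a symmetric monoidal functor on $\CG$, uniquely up to monoidal
isomorphism.

\paragraph{Trees of connectives.}
For games built from connectives, the idempotents can be split one connective at
a time. Let $P\lhd A$ and $O\lhd A$ be $A$ with a new least move. Let $A+B$ be the
disjoint union in which every move of $A$ is in conflict with every move of $B$.
The \emph{tree games} are generated from $I$, $P$ and $O$ by these operations and
$\otimes$. Prefixing interprets the quantifiers, and $(P\lhd A)+(P\lhd B)$ and its
dual are the games of additive choice.

For $C=P\lhd A$, $O\lhd A$ or $A+B$, let $C'$ be $P\otimes A$, $O\otimes A$ or
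$A\otimes B$ respectively. We add generators $i_C:C\to C'$ and $p_C:C'\to C$,
interpreted by $\iota_{C,C'}$ and $\iota_{C',C}$. We also add a generator
$g_A:P\otimes A\to A$ for each tree game, interpreted by the copycat whose
positive events all wait for the additional input. Leaving symmetries implicit,
the relations are
\begin{gather*}
g_I=\eps\qquad g_P=\mu\qquad
g_{A\otimes B}=(g_A\otimes g_B)\circ(\delta\otimes A\otimes B)\\
g_C=p_C\circ g_{C'}\circ(P\otimes i_C)\qquad p_C\circ i_C=\id_C\\
i_{P\lhd A}\circ p_{P\lhd A}=(P\otimes g_A)\circ(\delta\otimes A)\\
i_{A+B}\circ p_{A+B}=(g_A\otimes g_B)\circ(\chi\otimes A\otimes B),
\end{gather*}
together with the relations for $g_O$ and $O\lhd A$. These are obtained from those
for $g_P$ and $P\lhd A$ by bending the input and the output which carry the move
in question.

\begin{theorem}
\label{thm:trees}
The theory $\Th$, with these finitely many schemes of generators and relations,
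presents the full subcategory of $\CG$ on tree games.
\end{theorem}
\begin{proof}
The relations for $p_C\circ i_C$ and $i_C\circ p_C$ hold by
Lemma~\ref{lem:retract}. The same computation proves the one for $g_C$, since
every chain of links now also waits for the additional input. The others are
immediate.

In the presented category, the $i_C$ and $p_C$ compose to exhibit each object $A$
as a retract of a word in $P$ and $O$, through morphisms $S_A$ and $R_A$. Call
$f:A\to B$ \emph{reducible} when $S_B\circ f\circ R_A$ is equal to a circuit of
$\Th$. Reducible morphisms are closed under tensor and, since
$R_A\circ S_A=\id$, under composition. We show by induction on $A$ that $\id_A$
and $g_A$ are reducible. The cases of $I$, $P$, $O$ and $\otimes$ follow from the
relations. For $C$ as above, $i_C\circ p_C$ is reducible by its relation and the
induction hypothesis. The morphisms to be examined for $\id_C$, $i_C$ and $p_C$
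are all equal to $S_{C'}\circ i_C\circ p_C\circ R_{C'}$. These three morphisms are
thus reducible, and so is $g_C$.

Every morphism is therefore reducible. Since
$f=R_B\circ(S_B\circ f\circ R_A)\circ S_A$ holds both in the presented category
and in $\CG$, fullness and faithfulness follow from the flat case.
\end{proof}

\paragraph{Observing strategies.}
We write $\sigma\simeq\tau$ when two parallel strategies have the same pomsets,
an identification considered in~\cite{CC16}. This is a congruence by
Property~\ref{prop:cg}. A \emph{test} for $\sigma:A\to B$ is a strategy
$\alpha:A^\perp\otimes B\to P$. We say that $\sigma$, seen as a strategy from
$I$, \emph{passes} the test when some interaction with $\alpha$ contains the move
of $P$, called \emph{success}. We write $\sigma\approx\tau$ when they pass the
same tests. This is \emph{may-testing equivalence}. It contains $\simeq$. It is
also a congruence because, in a compact category, a context followed by a test is
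again a test. Consider the two relations
\begin{align}
(x,\ c,\ \bar c)&=(cx+\bar cx,\ c,\ \bar c)\label{eq:lin}\\
(x,\ y)&=(cx+\bar cxy,\ cxy+\bar cy).\label{eq:int}
\end{align}

\begin{theorem}
\label{thm:obs}
The congruence $\simeq$ on $\CG$ is generated by~\eqref{eq:lin}. The congruence
$\approx$ is generated by~\eqref{eq:lin} and~\eqref{eq:int}. Every congruence
strictly containing $\approx$ identifies all parallel strategies.
\end{theorem}
\begin{proof}
A congruence relates $\sigma$ and $\tau$ if and only if it relates $\sigma^\flat$
and $\tau^\flat$. We may thus work with conflict graphs $n\to m$, and represent
them by any precanonical forms which denote them. A \emph{pattern} is a
conflict-free graph, that is, a partial function $\pi$ from outputs to sets of
inputs. The patterns of $\sigma$ are those induced by its conflict-free sets of
events. Two graphs have the same pomsets exactly when they have the same patterns.

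\emph{Soundness.} The two sides of~\eqref{eq:lin} have the same patterns. The
right-hand side of~\eqref{eq:int} chooses between $(x,xy)$ and $(xy,y)$. An
interaction of a test with either of them remains an interaction with $(x,y)$,
since dependencies are only removed. Conversely, take an interaction with $(x,y)$
and extend its order to a total one. If the second output does not occur, or
occurs after the first, this total order is compatible with $(x,xy)$. Otherwise it
is compatible with $(xy,y)$. The two sides thus pass the same tests.

\emph{Case analysis.} Let $\sigma\oplus\tau$ be the disjoint union of two graphs
$n\to m$ in which every event of $\sigma$ is in conflict with every event of
$\tau$. This operation is associative and commutative. It is computed by copying
the inputs, applying $\sigma$ and $\tau$, and combining their $j$-th outputs $y_j$
and $z_j$ into $cy_j+\bar cz_j$, with a single coin. It therefore preserves every
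congruence.

Let $\sim$ be the congruence generated by~\eqref{eq:lin}, and let $c$ be a coin in
a precanonical form for $\sigma$. Using~\eqref{eq:lin}, replace every monomial $v$
which contains neither $c$ nor $\bar c$ by $cv+\bar cv$. By
Lemma~\ref{lem:sound}, this gives
\begin{equation}
\label{eq:case}
\sigma\sim\sigma_c\oplus\sigma_{\bar c},
\end{equation}
where $\sigma_c$ is $\sigma$ without the events containing $\bar c$, and
symmetrically for $\sigma_{\bar c}$.

\emph{Pomsets.} If $e\cf e'$, then~\eqref{eq:case} for the corresponding coin of
$N(\sigma)$ gives $\sigma\sim(\sigma-e')\oplus(\sigma-e)$. By induction, $\sigma$
is equivalent to a nonempty sum of patterns. Now add a fresh coin to a pattern
$\pi$. If the coin is not used, \eqref{eq:case} gives $\pi\sim\pi\oplus\pi$. If $c$
is put in the monomial of a single event $e$ and $\bar c$ is not used, it gives
$\pi\sim\pi\oplus(\pi-e)$. The relation ``$\pi\sim\pi\oplus\pi'$'' is transitive.
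Hence $\sigma$ is equivalent to the sum, without repetitions, of a set of patterns
closed under restriction. This set is the set of patterns of the sum, and so of
$\sigma$ by soundness. The first claim follows.

\emph{Tests.} Let $\sim$ now be generated by both relations. Call a pattern a
\emph{chain} when its values are totally ordered by inclusion. Suppose that
$\pi(j)$ and $\pi(k)$ are incomparable. Apply~\eqref{eq:int} to these two outputs
and then~\eqref{eq:case} to the new coin. We obtain the sum of two patterns, in
which $\pi(k)$, respectively $\pi(j)$, is replaced by $\pi(j)\cup\pi(k)$. Each has
strictly more dependencies than $\pi$, so that this process terminates with a sum
of chains.

Write $\pi'\sqsubseteq\pi$ when $\dom\pi'\subseteq\dom\pi$ and
$\pi'(j)\supseteq\pi(j)$ for all $j\in\dom\pi'$. Discarding the second output
of~\eqref{eq:int} gives $x\sim cx+\bar cxy$. With~\eqref{eq:case}, this shows that
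$\pi\sim\pi\oplus\pi'$ when $\pi'$ has one more dependency than $\pi$. By
transitivity, the same holds whenever $\pi'\sqsubseteq\pi$. Hence $\sigma$ is
equivalent to the sum of a nonempty set $\mathcal K$ of chains which is downward
closed among chains.

It remains to recover $\mathcal K$ from tests. Given a chain $\kappa$, let
$\alpha_\kappa$ be the following conflict-free test. It supplies the input $i$
only if $i$ belongs to some $\kappa(j)$, and does so after receiving all the
outputs $j\in\dom\kappa$ such that $i\notin\kappa(j)$. It succeeds after receiving
all the outputs in $\dom\kappa$.

The chain $\kappa$ passes this test. Indeed, a causal path $j\to i\to j'$ means
that $i\in\kappa(j')\setminus\kappa(j)$, hence that
$\kappa(j)\subsetneq\kappa(j')$, so that there is no cycle. Conversely, suppose
that a pattern $\pi$ passes it. Then $\dom\kappa\subseteq\dom\pi$. For
$j\in\dom\kappa$, an input in $\pi(j)\setminus\kappa(j)$ would either never be
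supplied or wait for $j$. Thus $\kappa\sqsubseteq\pi$. A sum passes a test exactly
when one of its summands does. By soundness, $\kappa\in\mathcal K$ if and only if
$\sigma$ passes $\alpha_\kappa$. This proves the second claim.

\emph{Maximality.} A strictly larger congruence relates two strategies which some
test separates. It thus relates $\zeta$ to a strategy $I\to P$ having an event,
and every such strategy is may-testing equivalent to $\eta$. Then $x=x1$ is related
to $x0=0$. Every conflict graph is therefore related to the empty one.
\end{proof}

\section{A presentation of first-order multiplicative proofs}
\label{sec:mll}

\paragraph{Proofs and their strategies.}
As in~\cite{Mim11}, we forget the arguments of atomic propositions, and we retain
of a witness term only its set of free variables. Formulas are given by
\[
A\ ::=\ a\mid a^\perp\mid P\mid O\mid I\mid A\otimes A\mid A\parr A.
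\]
Negation is defined by the De Morgan laws, with $P^\perp=O$ and $I^\perp=I$. We
put $\exists A=P\otimes A$ and $\forall A=O\parr A$. A sequent $\Xi\vdash\Gamma$
has a finite set $\Xi$ of variables, and the order of the formulas in $\Gamma$ is
immaterial. The axioms are the empty sequent $\Xi\vdash{}$, the sequent
$\Xi\vdash a^\perp,a$, and a \emph{witness} axiom $\Xi\vdash P$ for each subset
$D\subseteq\Xi$. The rules are
\begin{mathpar}
\inferrule{\Xi\vdash\Gamma\\\Xi\vdash\Delta}{\Xi\vdash\Gamma,\Delta}\ (\mathrm{mix})
\and
\inferrule{\Xi\vdash\Gamma,A\\\Xi\vdash\Delta,B}{\Xi\vdash\Gamma,\Delta,A\otimes B}\ (\otimes)
\\
\inferrule{\Xi\vdash\Gamma,A,B}{\Xi\vdash\Gamma,A\parr B}\ (\parr)
\and
\inferrule{\Xi\vdash\Gamma}{\Xi\vdash\Gamma,I}\ (I)
\and
\inferrule{\Xi,x\vdash\Gamma}{\Xi\vdash\Gamma,O}\ (O)
\end{mathpar}

A \emph{dependency relation} on a sequent consists of a bijection from the
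occurrences of $a^\perp$ to those of $a$, for each atom $a$, and of a relation
from $\Xi$ and the leaves $O$ to the leaves $P$. We regard it as a conflict-free
flat strategy with one event for each leaf $a$ or $P$. The \emph{strategy of a
proof} relates the two literals of each axiom, and relates the elements of $D$ to
the leaf of a witness axiom. In the rule $(O)$, the new leaf takes over the edges
of~$x$.

\begin{remark}
\label{rem:fo}
The usual rule for $\forall$ is $(O)$ followed by $(\parr)$, and the usual rule
for $\exists$ is $(\otimes)$ with a witness axiom as its first premise. When $O$
and $P$ only occur in quantifiers, these two derived rules give the same
strategies as ours. Indeed, a rule introducing $P\otimes A$ can be moved up to the
witness axiom for this $P$, by grafting its second premise there and carrying the
context of that premise down. A rule $(O)$ can then be moved down to the
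corresponding $(\parr)$, by keeping $x$ in scope. Neither change affects the
strategy. We thus obtain the strategies of first-order multiplicative linear logic
with binary and nullary MIX. If the language has a constant and a binary function
symbol, every set $D$ is the set of variables of a term.
\end{remark}

The \emph{graph} of a dependency relation consists of the syntax trees of the
formulas and of the edges of the relation between leaves. A \emph{switching} keeps
one of the two edges from each $\parr$ to its arguments, and at most one
dependency edge at each leaf $O$. Thus a quantifier $\forall$ is switched either
to its body or to a witness which depends on it, in the manner of Girard's
jumps~\cite{Gir91}. For propositional sequents without units, a linking of the
atoms comes from a proof with MIX if and only if all its switchings are
acyclic~\cite{DR89,FR94}.

\paragraph{An equational theory of proofs.}
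We now keep the bialgebra of Section~\ref{sec:alg}, but we replace the compact
structure by the structure of the multiplicative connectives.

\begin{definition}
The category $\LL$ has formulas as objects and is freely generated by:
\begin{enumerate}
\item two symmetric monoidal structures $\otimes$ and $\parr$ with the same unit
  $I$, and a natural transformation
  $A\otimes(B\parr C)\to(A\otimes B)\parr C$, subject to the axioms of symmetric
  linearly distributive categories~\cite{CS97a} and to the mix
  axiom~\cite{CS97b}, which equates the two induced maps
  $A\otimes B\to A\parr B$;
\item morphisms $I\to X^\perp\parr X$ and $X\otimes X^\perp\to I$ satisfying the
  zigzag relations, for $X=P$ and for each atom $X=a$;
\item a structure of qualitative bialgebra on $P$, with respect to $\otimes$.
\end{enumerate}
\end{definition}

\noindent
This is a finite list of schemes, and each generator rewrites a tree of
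connectives locally. The dualities extend to all formulas, so that $\LL$ is the
free isomix $*$-autonomous category on the atoms and a qualitative bialgebra.
Since $\CG$ is compact, there is a functor $F:\LL\to\CG$ which sends both
connectives to $\otimes$, every atom to $P$, and the bialgebra to that of
Section~\ref{sec:graphs}.

To compute in $\LL$ we treat variables as indeterminates, following
Lambek~\cite{Lam74}. Let $[\Xi;\Gamma]$ be the set of morphisms from
$P^{\otimes\Xi}$ to the $\parr$ of $\Gamma$. The \emph{cut} of
$f\in[\Xi;\Gamma,A]$ and $g\in[\Xi;A^\perp,\Delta]$ is defined as in any
$*$-autonomous category, after copying $P^{\otimes\Xi}$ with $\delta$. The
\emph{mix} of two elements is their cut on an added formula $I$. For
$D\subseteq\Xi$, let $w_D\in[\Xi;P]$ multiply the variables in $D$ and discard the
others. Every proof has a \emph{value} in $[\Xi;\Gamma]$, a witness axiom having
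the value $w_D$. The image of the value under $F$ is the strategy of the proof, by
induction on the proof. We use the following laws.
\begin{enumerate}
\item[(a)] Cut and mix are commutative and associative, and they commute with each
  other. Their units are the identities and the empty axiom. These are the usual
  laws of isomix categories~\cite{CS97a,CS97b}. They persist in the presence of
  variables because $(\delta,\eps)$ is a cocommutative comonoid.
\item[(b)] Weakening by a variable, and the substitution $[D/x]$ of a set of
  variables for a variable, are precompositions with morphisms given by
  relations. By Property~\ref{prop:rel} these are morphisms of comonoids, so that
  both operations commute with cut and mix. For the same reason, $w_{D'}[D/x]$ is
  $w_{(D'\setminus\{x\})\cup D}$ if $x\in D'$, and $w_{D'}$ otherwise.
\item[(c)] The rule $(\otimes)$ consists of two cuts with the identity of
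  $A\otimes B$, seen as an element $t$ of
  $[\emptyset;A^\perp,B^\perp,A\otimes B]$. The rules $(\parr)$, $(I)$ and $(O)$
  are bijections. Their inverses are, respectively, a cut with such a $t$, a cut
  with $\id_I\in[\emptyset;I]$, and weakening by $x$ followed by a cut with
  $w_{\{x\}}$.
\end{enumerate}
It follows that all rules commute with substitution, with cuts and mixes on other
formulas, and with rules acting on other formulas. The only proviso is that an
element which crosses a rule $(O)$ must be a weakening by its variable. By~(b),
this is the case for the value of any proof whose witnesses do not mention the
variable.

Let $R$ be an instance of a rule. We say that a dependency relation on its
conclusion \emph{splits along} $R$ when no edge joins leaves of two different
premises of $R$. This is automatic when $R$ is unary.

\begin{lemma}
\label{lem:permute}
If the strategy of a proof $\pi$ splits along $R$, then some proof ending with $R$
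has the same value as $\pi$.
\end{lemma}
\begin{proof}
We use induction on $\pi$, and write $R'$ for its last rule. When $R$ is binary,
it divides the leaves into two \emph{sides}, and this division is inherited by the
premises of $R'$. Note that proofs with the same value have the same strategy.

Suppose first that $R$ is a mix. If $\pi$ is an axiom, all its formulas are on the
same side, and we mix it with the empty axiom. Otherwise, by induction, each
premise of $R'$ may be replaced by a mix of two proofs, one on each side. If $R'$
is a mix, we reorder these proofs. If not, the formula introduced by $R'$ is on
one side, and we move the proofs of the other side below $R'$. When $R'$ is $(O)$,
those proofs do not mention its variable, since no edge joins the two sides.

Suppose now that $R$ introduces a formula $C$. Then $\pi$ is not an axiom.
\begin{enumerate}
\item Suppose that $R'$ also introduces $C$. If it is unary, we are done.
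  Otherwise $C=A\otimes B$. By the case of mix, the premise containing $A$ is the
  mix of a proof on the side of $A$ and of a proof on the side of $B$. The same
  holds for the premise containing $B$. By~(a) and~(c), we may exchange the two
  proofs which are in the wrong premise.
\item Otherwise, $C$ occurs in a premise $\rho$ of $R'$. The strategy of $\rho$
  splits along the induced instance of $R$, so that we may assume by induction
  that $\rho$ ends with it. If $R$ is unary, we exchange it with $R'$, weakening
  the other premise of $R'$ if necessary.

  If $R$ is $(\otimes)$, let $\rho_1$ and $\rho_2$ be the premises of $\rho$. We
  number the sides so that the formula introduced by $R'$, if any, is on side~1.
  If $R'$ is unary, we apply it to $\rho_1$ instead. This is allowed for $(O)$
  because $\rho_2$ does not mention its variable. If $R'$ is binary, the case of
  mix divides its other premise into $\rho_1'$ and $\rho_2'$. We apply $R'$ to
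  $\rho_1$ and $\rho_1'$, we mix $\rho_2$ and $\rho_2'$, and we conclude with $R$.
  The value is unchanged by~(a) and~(c).\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}
\label{lem:faithful}
Two proofs of a sequent with the same strategy have the same value.
\end{lemma}
\begin{proof}
We use induction on the first proof. If it is an axiom, the second proof can only
be the same axiom mixed with empty ones. Otherwise, the common strategy splits
along its last rule $R$. By Lemma~\ref{lem:permute}, we may assume that the second
proof ends with $R$ too. The strategies of the premises are restrictions of the
common strategy, and the induction hypothesis applies to them.
\end{proof}

\begin{lemma}
\label{lem:full}
Every morphism $A\to B$ of $\LL$, seen as an element of
$[\emptyset;A^\perp,B]$, is the value of a proof.
\end{lemma}
\begin{proof}
We first show that values are closed under cut. Let $\pi$ prove
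$\Xi\vdash\Gamma,C$ and let $\pi'$ prove $\Xi\vdash C^\perp,\Delta$. By symmetry,
we may assume that $C$ is $a$, $P$, $I$ or a tensor. We use induction on $C$, and
then on $\pi$. If the last step of $\pi$ does not introduce $C$, we move the cut
into the premise containing $C$, weakening $\pi'$ if necessary. If $\pi$ is the
axiom $a^\perp,a$, the result is $\pi'$.

In the remaining cases $C^\perp$ is introduced by a unary rule. By
Lemma~\ref{lem:permute}, we may assume that $\pi'$ ends with this rule, applied to
a proof $\pi''$. For $C=I$, the cut is a mix. For a tensor, it is equal by~(c) to
two cuts on smaller formulas. For $C=P$, the proof $\pi$ is a witness axiom $w_D$.
By~(b) and~(c), the cut is then the value of $\pi''$ with $D$ substituted for $x$.
This is the value of the proof obtained by performing the substitution in every
witness axiom of $\pi''$.

The morphisms which are values are thus closed under composition. They are closed
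under $\otimes$ and $\parr$ by the rules for these connectives. The identity of
$P$ is the value of $(O)$ applied to $w_{\{x\}}$. The other identities, the
structural morphisms and the dualities are the values of their usual proofs.
Finally, $\mu$, $\eta$, $\delta$ and $\eps$ are the values of the proofs of
\[
\vdash O\parr O,\ P\qquad\quad
\vdash I,\ P\qquad\quad
\vdash O,\ P\otimes P\qquad\quad
\vdash O,\ I
\]
in which each leaf $P$ depends on all the leaves $O$.
\end{proof}

\begin{theorem}
\label{thm:mll}
The functor $F$ is faithful, and it sends every morphism to a dependency relation.
For a dependency relation $\sigma$ on $\vdash A^\perp,B$, the following are
equivalent:
\begin{enumerate}
\item $\sigma$ is the image of a morphism $A\to B$ of $\LL$;
\item $\sigma$ is the strategy of a proof;
\item every switching of $\sigma$ is acyclic.
\end{enumerate}
Hence definable strategies compose, and the category of formulas and definable
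strategies is isomorphic to $\LL$.
\end{theorem}
\begin{proof}
The first sentence and the equivalence of (1) and (2) follow from
Lemmas~\ref{lem:faithful} and~\ref{lem:full}.

We show that (2) implies (3) by induction on the proof, ignoring the edges from
$\Xi$. Axioms give forests. A mix takes the disjoint union of two forests, and
$(\otimes)$ joins them through a new vertex. In any switching, each unary rule
adds a vertex of degree at most one.

To show that (3) implies (1), we encode dependencies by axiom links, much as
in~\cite{Hug18}. Replace each leaf $O$ having $k$ edges by a $\parr$ of $k$ copies
of $O$, and each leaf $P$ having $k$ edges by a tensor of $k$ copies of $P$. We use
$I$ when $k=0$, and we give one edge to each copy. This yields a propositional
linking, in which $P$ is treated as an atom. A switching of a new tree of $\parr$
connects exactly one of its leaves to its root and leaves the others as dead ends.
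All switchings of the linking are therefore acyclic. This remains true after the
leaves $I$ are removed using the unit isomorphisms.

By the propositional criterion recalled above, the linking comes from a proof with
MIX, and hence from a morphism of $\LL$. Compose this morphism with $\mu_k$ on each
new tensor, and with the dual of $\delta_k$ on each new $\parr$. The result is a
morphism $A\to B$ whose image is $\sigma$.
\end{proof}

The equivalence of (1) and (3) is the local reformulation asked for
in~\cite{Mim11}: a strategy satisfies the Danos--Regnier criterion exactly when it
is a composite of generators applied inside formulas. Faithfulness adds that any
two such decompositions are connected by the local relations. Without $P$ and $O$,
this is a coherence result of a familiar kind~\cite{BCST96}. What the theorem adds
is that the bialgebra laws account for all the interaction between quantifiers and
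connectives.

A composite of definable strategies has an event for every positive leaf, so that
no move is lost to a deadlock. It is therefore computed by following paths, as
in~\cite{Mim11}. Suppose finally that $A$ and $B$ are strings of quantifiers ending
with $I$. In a proof as in Remark~\ref{rem:fo}, both the nesting of quantifiers and
the dependencies go upwards, so that their union is acyclic. Conversely, if this
union is acyclic, any total order extending it gives a proof. The category of
games of~\cite{Mim11} is thus a full subcategory of $\LL$.

\section{Conclusion}

We have presented the category of finite concurrent games by adding a merge and a
coin to the bialgebra of first-order causality. Two further equations lead from
event structures to pomsets, and from pomsets to observational equivalence. The
bialgebra alone, placed in an isomix $*$-autonomous category, generates exactly
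the strategies of first-order multiplicative proofs.

Several questions remain. Our games are finite, so that replication and recursion
are not covered, and it is not clear which part of the theory of games with
symmetry~\cite{CCW19} has a finite presentation. Theorem~\ref{thm:trees} presents
all strategies on games with additive choices, but it does not single out those
which come from additive proofs. Finally, we have considered strategies up to
isomorphism, whereas they form a bicategory. Presenting it would require
generators for the maps between strategies, together with coherence laws between
the relations of Definition~\ref{def:theory}.

\end{document}
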